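\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[tm]{Remark}
\newtheorem{df}[tm]{Definition}
\newtheorem{exm}[tm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\allowdisplaybreaks

\begin{document}
\title{Hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds\\ without the equi-partition condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exclusion process with killing and jump range $\rho$ on a partition of a complete weighted Riemannian manifold. Ishiwata, Kawabi and Tsunoda derived a heat equation with a potential from it, assuming that the cells have diameter $o(\rho^3)$, that adjacent cells have volume ratio $1+o(\rho^2)$, and that the manifold is stochastically complete. For non-degenerate partitions with cells of diameter $o(\rho)$, we prove that their conclusion holds if and only if the volume ratios tend to one in measure and the Schr\"odinger operator is stochastically complete at infinity. For cells of unequal volumes we derive a nonlinear diffusion equation, given explicitly by the local distribution of the volumes. The system is non-gradient, and we identify its current by a random thinning of the cells.
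\end{abstract}

\section{Introduction}
A \emph{hydrodynamic limit} is a law of large numbers by which the density of a large particle system comes to obey a partial differential equation. The basic example is the symmetric \emph{exclusion process} on $\mathbb Z^d$, which leads to the heat equation (see \cite{KL99,Sep08}).

On a Riemannian manifold the particles have to be placed on an approximating graph, and one must ask which features of the graph survive in the limit. For symmetric jump rates, the heat equation was obtained by van Ginkel and Redig \cite{GR20} on closed manifolds and by Junn\'e, Redig and Versendaal \cite{JRV24} on a class of non-compact ones. Ishiwata, Kawabi and Tsunoda \cite{IKT26} cut the manifold into cells. A particle may be killed, or may jump to a cell within distance $\rho$ chosen in proportion to its weighted volume, so the rates are not symmetric. Their main result \cite[Theorem 2.7]{IKT26} says that the empirical density converges to the unique bounded weak solution of
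\begin{equation}\label{heat}
\partial_tu=\Delta_\mu u-Vu .
\end{equation}
They assume that the cells have diameter $o(\rho^3)$, that the volume ratio of adjacent cells is locally $1+o(\rho^2)$, and that the manifold is stochastically complete.

In this paper we determine when that conclusion holds. We allow cells of diameter $o(\rho)$ and impose a non-degeneracy condition, which is satisfied, for instance, if the cell volumes are comparable on each compact set. Theorem \ref{main} states that the conclusion holds \emph{if and only if} the volume ratios tend to one in measure, at no prescribed rate, and $-\Delta_\mu+V$ is stochastically complete at infinity. In particular, both $o(\rho^3)$ and $o(\rho^2)$ can be replaced by $o(\rho)$, and both replacements are optimal (Corollary \ref{cor}). Every complete weighted manifold has partitions satisfying our conditions (Example \ref{exist}). Theorem \ref{nonlin} describes what happens for unequal cells: the discretization remains visible, and the limit is an explicit nonlinear diffusion equation.

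Under the assumptions of \cite{IKT26}, the drift of the empirical measure is a linear function of that measure, up to an error that is small for every configuration. This is no longer so in our setting. The cell volumes act as a site disorder, and the system is non-gradient. Moreover, the number of neighbors of a cell may diverge arbitrarily slowly, so a naive mean-field error need not be small on the diffusive time scale. Our main tool is a form of rejection sampling. We mark each cell with a probability that depends on its occupation and cancels the disorder. The occupation of the first marked cell near a point is then an observable whose increments are linear combinations of currents, with coefficients that can be computed (Lemma \ref{mark}).

The closest earlier results on site disorder are due to Faggionato and Martinelli \cite{FM03} and Quastel \cite{Qua06}. They concern bounded, independent or mixing, random fields on the discrete torus and give a variational formula for the diffusion matrix. Our graphs have no translation structure, and the disorder may be deterministic and unbounded. Lemma \ref{move} is a version of Quastel's moving particle lemma, and long-jump currents also play a central role in his work. The equation we obtain is analogous to the diffusion limit of Fermi--Dirac kinetic equations \cite{GP92}. We use the entropy method of \cite{GPV88}, localized in the spirit of Fritz \cite{Fri90}. For the spectrum of a graph Laplacian on a closed manifold, a mesh $o(\rho)$ is known to suffice \cite{BIK14}. Stochastic completeness at infinity and its relation to linear uniqueness are due to Keller and Lenz \cite{KL12} and, on manifolds, to Masamune and Schmidt \cite{MS20}. For nonlinear uniqueness with $V=0$ and coefficients independent of $x$, see \cite{GIMP23}.

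Section 2 introduces the model and states the results. Section 3 proves them, apart from the uniqueness of weak solutions, which is established in Section 4.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item $c$ and $C$ are positive constants independent of $\rho$. Limits are taken as $\rho\searrow0$ unless otherwise indicated.
\item $\omega_d$ is the volume of the unit ball of $\R^d$, $B(x,\ell)$ is an open geodesic ball, and $K_\ell$ is the closed $\ell$-neighborhood of a compact set $K$.
\item $\mathcal M_+(M)$ is the space of non-negative Radon measures with the vague topology, and $\lan\pi,\varphi\ran=\int\varphi\,d\pi$.
\end{itemize}

\section{Model and main results}
\subsection{Weighted Riemannian manifold}
Let $M$ be a connected, geodesically complete Riemannian manifold of dimension $d$, and let $w>0$ and $V\ge0$ be smooth. Put $\mu=w\,\mathrm{vol}$, $\mu_{1/2}=w^{1/2}\mathrm{vol}$ and $\Delta_\mu=\mathrm{div}_\mu\nabla$, where $\mathrm{div}_\mu=w^{-1}\mathrm{div}(w\,\cdot)$. Let $P^V_t$ be the minimal semigroup generated by $\Delta_\mu-V$. \emph{Stochastic completeness at infinity} is the following condition.
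\begin{description}
\item[(S):] The only bounded solution of $\Delta_\mu h=(1+V)h$ is $h=0$.
\end{description}
It follows from stochastic completeness and is equivalent to it for $V=0$ (see \cite{MS20}). By the maximum principle, it holds on any $M$ if $V\ge\Delta_\mu\phi/\phi$ for some smooth $\phi>0$ tending to infinity at infinity.

\subsection{Exclusion process on the proximity graph}
For each $\rho>0$, let $\X=\X_\rho$ be a partition of $M$ into bounded measurable cells of positive measure, such that each ball contains only finitely many cells. Let $X(x)$ be the cell containing $x$, and fix reference points $x(X)\in X$. We write $\varphi_X=\varphi(x(X))$, $d(X,Y)=d(x(X),x(Y))$ and $\X(x,\ell)=\{X;\,x(X)\in B(x,\ell)\}$. Two cells are adjacent, $X\sim Y$, if their Hausdorff distance is less than $\rho$. Let $\mathcal N(X)$ be the union of all $Y\sim X$, and put $\delta=\rho^2/(2(d+2))$.

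A configuration is an element $\eta=(\eta_X)$ of $\{0,1\}^{\X}$. The dynamics is that of \cite{IKT26} on the diffusive time scale. A particle at $X$ is killed at rate $\min\{V_X,1/\delta\}$, and it jumps to a vacant cell $Y\sim X$ at rate
\[
\frac{(1-\delta V_X)_+}{\delta}\,\frac{\mu_{1/2}(Y)}{\mu_{1/2}(\mathcal N(X))}.
\]
Let $L$ be the corresponding generator on local functions. By an \emph{exclusion process} we mean any solution $(\xi^\rho(t))_{t\ge0}$ of the martingale problem for $L$. One exists for every initial law (see \cite[Proposition 3.4]{IKT26}, whose proof uses only the local finiteness of the graph). The canonical empirical measure of \cite{IKT26} is
\[
\pi(\eta)=\frac1{\omega_d\rho^d}\sum_X\eta_X\,\mu_{1/2}(X)\mu_{1/2}(\mathcal N(X))\,\delta_{x(X)} .
\]
Our standing assumptions are a mesh condition and a non-degeneracy condition.
\begin{description}
\item[(M):] $h_K:=\sup\{\operatorname{diam}X;\,X\cap K\ne\emptyset\}=o(\rho)$ for every compact $K$.
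\item[(D):] There are numbers $\ep=\ep_\rho>0$ with the following property. For every compact $K$ there is $A>1$ such that, for all small $\rho$ and all $x\in K$,
\begin{gather}
\sharp\X(x,\rho)\le A\rho^d/\ep,\tag{D1}\\
\sharp\{X\in\X(x,\rho/4);\ \ep/A\le\mu(X)\le A\ep\}\ge\rho^d/(A\ep),\tag{D2}\\
\sum_{x(X)\in K}(\mu(X)+\ep)\,\big|\log(\mu(X)/\ep)\big|\le A.\tag{D3}
\end{gather}
\end{description}
If (M) holds and the ratios $\mu(X)/\mu(Y)$ stay bounded on each compact set, then (D) holds with $\ep=\mu(X(o))$ for any fixed $o\in M$. The normalized counting measure is
\[
N(\eta)=\ep\sum_X\eta_X\delta_{x(X)} .
\]
We write $\pi^\rho_t=\pi(\xi^\rho(t))$ and $N^\rho_t=N(\xi^\rho(t))$.

\subsection{Hydrodynamic equation}
Let $(\nu_x)_{x\in M}$ be a measurable family of probability measures on $(0,\infty)$. Assume that for each compact $K$ there is $A$ such that
\begin{equation}\label{nu}
\int a^{-1}\nu_x(da)\le A,\qquad \nu_x([1/A,A])\ge1/A\qquad\text{for a.e. }x\in K.
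\end{equation}
For $0\le\theta\le1$, put $f(a,\theta)=a\theta/(1-\theta+a\theta)$. This will be the local equilibrium occupation of a cell of volume $a\ep$. Define
\begin{gather*}
Q(x,\theta)=\int\frac{\nu_x(da)}{1-\theta+a\theta},\qquad U(x,\theta)=\int f(a,\theta)\,\nu_x(da),\\
R(x,\theta)=\int a^{-1}f(a,\theta)\,\nu_x(da)=\theta Q(x,\theta).
\end{gather*}
These functions are continuous in $\theta$, and $U$ and $R$ are strictly increasing. Locally in $x$ we have $c\le Q\le C$. By Jensen's inequality,
\begin{equation}\label{jensen}
\partial_\theta R=\int\frac{\nu_x(da)}{(1-\theta+a\theta)^2}\ge Q^2,\qquad 0<\theta<1,
\end{equation}
with equality exactly when $\nu_x$ is a Dirac mass. The hydrodynamic equation is
\begin{equation}\label{pde}
\partial_tn=\mathrm{div}_\mu\big(Q(x,\theta)^2\nabla\theta\big)-Vn,\qquad n=R(x,\theta).
\end{equation}

\begin{df}\label{weak}
A \emph{weak solution} to \eqref{pde} on $[0,T]$ with initial value $n_0$ is a function $n(t,x)=R(x,\theta(t,x))$, where $0\le\theta\le1$ and $\theta\in L^2(0,T;H^1_{loc}(M))$, such that for all $t\le T$ and $\varphi\in C_c^\infty(M)$,
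\[
\int(n(t)-n_0)\varphi\,d\mu=-\int_0^t\!\!\int\big(Q(x,\theta)^2\nabla\theta\cdot\nabla\varphi+Vn\varphi\big)\,d\mu\,ds .
\]
\end{df}

\begin{tm}\label{uniq}
There is at most one weak solution with a given initial value in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $\nu_x$ does not depend on $x$, and {\rm(S)} holds.
\item[\rm(b)] $\nu_x$ does not depend on $x$ outside a compact set, $\int(a+a^{-2})\nu_x(da)$ is bounded, and {\rm(S)} holds.
\item[\rm(c)] $\nu_x$ does not depend on $x$, and we require $\sup_t\int n(t)\,d\mu<\infty$.
\end{enumerate}
\end{tm}
If $M$ is compact, then (b) reduces to the moment bound.

\subsection{Main results}
We consider the following property of the partitions.
\begin{description}
\item[(HL):] For every Borel function $u_0:M\to[0,1]$ and every family of exclusion processes with $\pi^\rho_0\to u_0\mu$ in probability, we have $\pi^\rho_t\to(P^V_tu_0)\mu$ in probability for all $t\ge0$.
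\end{description}
The conclusion of \cite[Theorem 2.7]{IKT26} consists of (HL) and the uniqueness of bounded weak solutions to \eqref{heat}. These are the bounded, non-negative, vaguely continuous distributional solutions. The equi-partition condition of \cite{IKT26} is replaced by the following one.
\begin{description}
\item[(E):] For every compact $K$,
\[
\lim_{\rho\searrow0}\int_K\!\int_K\min\Big\{1,\Big|\frac{\mu(X(x))}{\mu(X(y))}-1\Big|\Big\}\,\mu(dx)\mu(dy)=0 .
\]
\end{description}

\begin{tm}\label{main}
Assume {\rm(M)} and {\rm(D)}. Then the conclusion of {\rm\cite[Theorem 2.7]{IKT26}} holds if and only if {\rm(E)} and {\rm(S)} hold. More precisely:
\begin{enumerate}
\item[\rm(i)] {\rm(E)} and {\rm(S)} imply {\rm(HL)}, and the convergence is locally uniform in $t$. For processes that never have more than $C/\ep$ particles, {\rm(S)} is not needed.
\item[\rm(ii)] {\rm(HL)} implies {\rm(E)}. If $V=0$, it also implies {\rm(S)}.
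\item[\rm(iii)] Bounded weak solutions to \eqref{heat} are unique if and only if {\rm(S)} holds.
\end{enumerate}
\end{tm}
Part (iii) is essentially the criterion of \cite{MS20}.

\begin{co}\label{cor}
Assume {\rm(S)}. Suppose that, uniformly on each compact set, $\operatorname{diam}X=o(\rho)$ and $\mu(Y)/\mu(X)=1+o(\rho)$ for $X\sim Y$. Then {\rm(HL)} holds. Neither $o(\rho)$ can be replaced by $O(\rho)$, even for $M=\R^d$, $w=1$ and $V=0$.
\end{co}

To treat unequal cells, we assume that their volumes have a distribution on some scale below the jump range.
\begin{description}
\item[(Y):] There are probability measures $\nu_x$ on $(0,\infty)$ and radii $\sigma=o(\rho)$, with $h_K=o(\sigma)$ for every compact $K$, such that for all $F\in C_c((0,\infty))$,
\[
\frac1{\mu(B(x,\sigma))}\int_{B(x,\sigma)}F\Big(\frac{\mu(X(y))}\ep\Big)\mu(dy)\longrightarrow\int F\,d\nu_x\quad\text{in }L^1_{loc}(M).
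\]
\end{description}
We shall see that \eqref{nu} then follows from (D).

\begin{tm}\label{nonlin}
Assume {\rm(M)}, {\rm(D)} and {\rm(Y)}, and let $N^\rho_0\to n_0\mu$ in probability. Then the laws of $N^\rho$ on $D([0,T],\mathcal M_+(M))$ are relatively compact as $\rho\searrow0$, and every limit point is concentrated on paths $n(t)\mu$ with $n$ a weak solution to \eqref{pde}.

Suppose in addition that {\rm(a)} or {\rm(b)} of Theorem \ref{uniq} holds, or that $\nu_x$ is constant and there are never more than $C/\ep$ particles. Let $n=R(x,\theta)$ be the unique weak solution (of bounded mass in the last case). Then for every $\varphi\in C_c(M)$,
\begin{gather*}
\sup_{t\le T}\Big|\lan N^\rho_t,\varphi\ran-\int n(t)\varphi\,d\mu\Big|\to0,\\
\int_0^T\Big|\lan\pi^\rho_t,\varphi\ran-\int U(x,\theta(t,x))\varphi(x)\,\mu(dx)\Big|\,dt\to0
\end{gather*}
in probability.
\end{tm}

\begin{exm}[Existence of partitions]\label{exist}
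Every $(M,\mu)$ has partitions with connected cells that satisfy (M), (D) and (E). Take a locally finite smooth triangulation such that each closed $d$-simplex lies in a chart in which $\mu$ is Lebesgue measure. In each $d$-simplex, select the points of the lattice $\rho^2\mathbb Z^d$ of its chart that are at distance at least $\rho^2$ from its boundary. Add further points, each at distance at least $\rho^{3/2}$ from all the others, until the set is $\rho^{3/2}$-dense in $M$. On a fixed compact set nothing is added when $\rho$ is small.

The Voronoi cells, with ties broken by an enumeration, are star-shaped and have diameter at most $2\rho^{3/2}$. Locally their volumes are comparable to $\ep=\rho^{2d}$. Near an interior point of a simplex, the rescaled cells converge to the Voronoi cell of $\mathbb Z^d$ for a constant metric, which has volume one. Hence (E) holds.
\end{exm}

\begin{exm}[Unequal cells]
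Shrink a periodic tessellation of $\R^d$ by a factor $h=o(\rho)$, and take $w=1$ and $\ep=h^d$. Then (Y) holds with a constant $\nu$, where $\nu(\{a\})$ is the fraction of space covered by the original cells of volume $a$. The diffusion coefficient in \eqref{pde} is
\[
\frac{Q^2}{\partial_\theta R}=\Big(\int\frac{\nu(da)}{1-\theta+a\theta}\Big)^2\Big/\int\frac{\nu(da)}{(1-\theta+a\theta)^2}.
\]
It equals one at $\theta=0$, and it is strictly smaller for $\theta>0$ unless all cells have the same volume.

If instead $\nu_x=\delta_{1/b(x)}$, then $u=U(x,\theta)$ satisfies $\theta Q=bu$ and $(1-\theta)Q=1-u$. For $b\in H^1_{loc}$, equation \eqref{pde} becomes
\begin{equation}\label{burgers}
\partial_t(bu)=\mathrm{div}_\mu\big(b\nabla u+u(1-u)\nabla b\big)-Vbu .
\end{equation}
\end{exm}

\begin{re}
(i) Condition (D) cannot be dropped from Theorem \ref{main}. On $\R$, with $w=1$ and $V=0$, cut $[0,3\rho)$ into intervals of length about $\rho^{3/2}$ and the rest into intervals of length $\rho^3$. Then (M) and (E) hold. Start with exactly the cells in $[-1,0)$ occupied. A particle can enter $[3\rho,\infty)$ only from one of the $O(\rho^{-1/2})$ large cells. The expected number of such jumps in bounded time is $O(\rho^{-5/2})$, and each carries mass $O(\rho^3)$. So no mass reaches $(0,\infty)$ in the limit, and (HL) fails.

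(ii) We do not characterize (HL) for partitions violating (D). If (D) holds but (Y) fails along every subsequence, then (HL) fails, but we do not identify the limit.
\end{re}

\section{Proof of Theorems \ref{main} and \ref{nonlin}}
We first bound the entropy production and deduce local equilibrium. We then identify the current and characterize the limit points. Conditions (M) and (D) are assumed throughout, and (Y) only where stated.

\subsection{Preliminary computations}
Without (Y), let $\sigma=o(\rho)$ be any radii with $h_K=o(\sigma)$ for all $K$. We may suppose that
\begin{equation}\label{young}
F\big(\mu(X(x))/\ep\big)\longrightarrow\int F\,d\nu_x\quad\text{weakly in }L^1_{loc}(M)
\end{equation}
for $F\in C_c((0,\infty))$. Indeed, this follows from (Y), and in general it holds along a subsequence by the compactness of Young measures. By (D3), the $\nu_x$ are probability measures, and \eqref{young} extends to continuous $F$ with $|F(a)|\le C(1+1/a)$.

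Fix a compact set $K$, and let $\ell_0<1/10$ be less than a tenth of the injectivity radius on $K_4$. All cells below lie near $K$, and $\rho$ is small. Put
\[
m_X=\frac{\mu_{1/2}(X)\mu_{1/2}(\mathcal N(X))}{\omega_d\rho^d(1-\delta V_X)},\quad a_X=\frac{m_X}\ep,\quad c_{XY}=\frac{\mu_{1/2}(X)\mu_{1/2}(Y)}{\delta\omega_d\rho^d}\1_{X\sim Y}.
\]
By (M), $m_X=(1+o(1))\mu(X)$ locally uniformly. We may therefore replace $\mu(X)$ by $m_X$ in (D), (Y) and \eqref{young}. For $X\sim Y$, the number $c_{XY}$ is comparable to $\rho^{-d-2}m_Xm_Y$.

Set $r_X=\eta_X/a_X$, $s_X=1-\eta_X$ and $q_X=r_X+s_X$. A jump from $X$ to $Y$ has rate $\ep^{-1}c_{XY}r_Xs_Y$, and we define the current by
\begin{equation}\label{current}
j_{XY}:=r_Xs_Y-r_Ys_X=q_Xq_Y(\eta_X-\eta_Y).
\end{equation}
With $b_{XY}=(1+1/a_X)(1+1/a_Y)$, condition (D1) gives
\begin{equation}\label{degree}
\rho^2\sum_Yc_{XY}b_{XY}\le C(m_X+\ep),\qquad\sum_{x(X)\in K_4}(m_X+\ep)\le C .
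\end{equation}
Let $F\in C^2(\R)$, and let $\varphi$ be smooth with support in the interior $K^\circ$ of $K$. Taylor's formula and \eqref{degree} yield
\begin{gather}
LF(\lan N,\varphi\ran)=F'(\lan N,\varphi\ran)\big(W_\varphi-\lan N,V\varphi\ran\big)+O(\ep),\label{dynkin}\\
W_\varphi:=\frac12\sum_{X,Y}c_{XY}j_{XY}(\varphi_Y-\varphi_X).\notag
\end{gather}

Call $X$ \emph{good} if $1/A\le a_X\le A$. Here $A\ge A_0$, and $A_0$ is twice the constant in (D) for $K_4$. Let $\G$ be the set of good cells, and put $\G(x,\ell)=\G\cap\X(x,\ell)$. Constants may depend on $A$ unless we say otherwise. Since a good cell has diameter $o(\sigma)$, we have $\ep=o(\sigma^d)$ and $\sharp\G(x,\sigma)\le C\sigma^d/\ep$. Covering and packing arguments give
\begin{equation}\label{count}
c\,\ell^d/\ep\le\sharp\G(x,\ell)\le\sharp\X(x,\ell)\le C\ell^d/\ep,\qquad x\in K_3,\ \ \rho/4\le\ell\le\ell_0 .
\end{equation}
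Together with \eqref{young} and Lebesgue's differentiation theorem, this proves \eqref{nu}. By (D3), with $C$ independent of $A$,
\begin{equation}\label{bad}
\sum_{X\notin\G,\ x(X)\in K_4}(m_X+\ep)\le C/\log A .
\end{equation}

Let $\eta$ be a random configuration and $\Gamma$ a finite set of cells. For a configuration $\zeta$ on $\Gamma\setminus\{X,Y\}$, let $\alpha(\zeta)$ and $\beta(\zeta)$ be the expectations of $r_Xs_Y$ and $r_Ys_X$ on the event that $\eta$ agrees with $\zeta$. Define
\[
I^\Gamma_{XY}=\sum_\zeta\big(\sqrt{\alpha(\zeta)}-\sqrt{\beta(\zeta)}\big)^2 .
\]
The summand is convex and homogeneous of degree one in $(\alpha,\beta)$. Hence $I^\Gamma_{XY}$ increases with $\Gamma$ and is convex in the law of $\eta$. Put
\[
\Lambda=\{X;\,x(X)\in K_2\},\qquad I_{XY}=I^\Lambda_{XY},\qquad\D(\eta)=\sum_{X,Y\in\Lambda}c_{XY}I_{XY}.
\]
Let $X,Y\in\Lambda$, and let $G$ be a function of $\eta|_\Lambda$ that changes by at most $\tau$ when $\eta_X$ and $\eta_Y$ are exchanged. Then
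\begin{equation}\label{ibp}
|\E[j_{XY}G]|\le\big(2b_{XY}I_{XY}\,\E[G^2]\big)^{1/2}+2b_{XY}\tau .
\end{equation}
For $\tau=0$, this is the Cauchy--Schwarz inequality applied to $\sum_\zeta(\alpha-\beta)G$. The general case follows by symmetrizing $G$, since $|j_{XY}|\le b_{XY}$ and $I_{XY}\le b_{XY}$.

\subsection{Entropy production}
\begin{lm}\label{entropy}
Every exclusion process satisfies $\int_0^T\D(\xi^\rho(t))\,dt\le C(1+T)$, with $C$ independent of the process.
\end{lm}
\begin{proof}
Let $\Gamma$ be a set of cells with reference points in $K_3$, and let $P_t$ be the law of $\xi^\rho(t)|_\Gamma$. If $P_0$ is strictly positive, so is $P_t$, because the rates affecting $\Gamma$ are bounded. We may assume this positivity: mix the process, with a weight tending to zero, with one started from the Bernoulli$(1/2)$ product measure. Put
\[
F_t(\eta)=P_t(\eta)\prod_{X\in\Gamma}a_X^{-\eta_X},\qquad\mathcal H_\Gamma(t)=\ep\sum_\eta P_t(\eta)\log F_t(\eta).
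\]
Then $|\mathcal H_\Gamma|\le C$ by (D1) and (D3), and $\mathcal H_\Gamma'=\ep\,\E[L\log F_t]$. For $X\in\Gamma$ and a configuration $\zeta$ on $\Gamma\setminus\{X\}$, write $P^0=P_t(\zeta,0)$ and $P^1=P_t(\zeta,1)/a_X$.

Killing at $X$ contributes $m_XV_X\sum_\zeta P^1\log(P^0/P^1)\le m_XV_X$ to $\mathcal H'_\Gamma$. An edge $\{X,Y\}\subset\Gamma$ contributes
\[
-c_{XY}\sum_\zeta(\alpha-\beta)\log(\alpha/\beta)\le-4c_{XY}I^\Gamma_{XY}.
\]
An edge with $X\in\Gamma$ and $Y\notin\Gamma$ contributes $c_{XY}\sum_\zeta(\beta-\alpha)\log(P^1/P^0)$, where $\alpha\le P^1$ and $\beta\le P^0/a_Y$. If $\beta>\alpha$ and $P^1>P^0$, then the inequalities $\log z\le z$ and $\log z\le\sqrt z$ bound the summand by $P^1/a_Y$ and by $2|\sqrt\alpha-\sqrt\beta|(P^1/a_Y)^{1/2}$. If $\beta<\alpha$ and $P^1<P^0$, the same bounds hold with $P^0$ in place of $P^1/a_Y$. In all other cases the summand is not positive. So this edge contributes at most
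\begin{equation}\label{flux}
c_{XY}\min\big\{b_{XY},\,2(b_{XY}I^\Gamma_{XY})^{1/2}\big\}.
\end{equation}

Take a Lipschitz function $\chi$ with $\1_{K_2}\le\chi\le\1_{K_3}$, and integrate $\mathcal H'_\Gamma$ over $\Gamma=\{Z;\,\chi_Z^2>\tau\}$, $0<\tau<1$. Consider an edge with $\chi_X\ge\chi_Y$. If $\chi_X\ge2\chi_Y$, the first bound in \eqref{flux} shows that its total contribution is at most $3c_{XY}b_{XY}(\chi_X-\chi_Y)^2$. Otherwise let $I^*$ be $I^\Gamma_{XY}$ for $\Gamma=\{Z;\,\chi_Z\ge\chi_Y\}$. By monotonicity in $\Gamma$, the contribution is at most $c_{XY}$ times
\[
-4\chi_Y^2I^*+2(\chi_X^2-\chi_Y^2)(b_{XY}I^*)^{1/2}\le-\chi_Y^2I^*+3b_{XY}(\chi_X-\chi_Y)^2 .
\]
For edges in $\Lambda$ we have $\chi_Y=1$ and $I^*\ge I_{XY}$. By \eqref{degree}, the integrated entropy therefore has derivative at most $C-\D/2$. Since it is bounded, the lemma follows.
\end{proof}

The next lemma controls long jumps (cf. \cite[Lemma 5.2]{Qua06}).

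\begin{lm}\label{move}
For every random configuration and $\rho\le\ell\le\ell_0$,
\[
\ep^2\sum_{X,Y\in\G,\ x(X)\in K_1,\ d(X,Y)\le\ell}I_{XY}\le C\ell^{d+2}\D .
\]
\end{lm}
\begin{proof}
Let $X,Y,Z\in\Lambda$ be distinct. Fix the configuration on the rest of $\Lambda$. Let $\phi_{ijk}^2$, with $\phi_{ijk}\ge0$, be the probability of seeing it together with $(\eta_X,\eta_Y,\eta_Z)=(i,j,k)$, divided by $a_X^ia_Y^ja_Z^k$. Summing over the fixed configuration, we have
\begin{align*}
I_{XZ}&=\textstyle\sum\big[(\phi_{100}-\phi_{001})^2+a_Y(\phi_{110}-\phi_{011})^2\big],\\
I_{XY}&=\textstyle\sum\big[(\phi_{100}-\phi_{010})^2+a_Z(\phi_{101}-\phi_{011})^2\big],\\
I_{YZ}&=\textstyle\sum\big[(\phi_{010}-\phi_{001})^2+a_X(\phi_{110}-\phi_{101})^2\big].
\end{align*}
Minkowski's inequality gives
\begin{equation}\label{three}
I_{XZ}^{1/2}\le(1\vee a_Y/a_Z)^{1/2}I_{XY}^{1/2}+(1\vee a_Y/a_X)^{1/2}I_{YZ}^{1/2}.
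\end{equation}
Let $X_0,\dots,X_l$ be distinct good cells. Give a link of this path weight $1$ if it contains $X_0$ or $X_l$, and weight $A$ otherwise. Delete the interior cells in increasing order of $a_X$. Each factor in \eqref{three} then equals $1$ if the cell in its denominator is interior, and it is always at most $A$. So the weighted sum of $I^{1/2}$ over the links does not increase, except at the last deletion, which costs a factor of at most $A$. Thus
\begin{equation}\label{path}
I_{X_0X_l}^{1/2}\le A^2\sum_{i=1}^lI_{X_{i-1}X_i}^{1/2}.
\end{equation}
By erasing loops, this extends to paths with repetitions.

For $x\in K_{3/2}$ and $v\in T_xM$ with $|v|<2\ell$, put $l=\lceil8\ell/\rho\rceil$ and $x_i=\exp_x(iv/l)$. Choose the $X_i$ independently and uniformly in $\G(x_i,\rho/4)$, so that consecutive cells are adjacent. By \eqref{count} and \eqref{path}, the mean of $I_{X_0X_l}$ is at most $Cl\sum_iJ(x_i)$, where
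\[
J(z)=\ep^2\rho^{-2d}\sum_{X,Y\in\G\cap\Lambda,\ X\sim Y,\ x(X)\in B(z,\rho)}I_{XY},\qquad\int J\,d\mu\le C\rho^2\D .
\]
Integrate over $(x,v)$. Since the geodesic flow preserves the Liouville measure, the result is at most $Cl^2\ell^d\rho^2\D\le C\ell^{d+2}\D$. By \eqref{count}, each pair $(X,Y)$ in the statement occurs as $(X_0,X_l)$ with total weight at least $c\ep^2$.
\end{proof}

\subsection{Local equilibrium}
In this subsection and the next, $\eta^\rho$ are random configurations on one probability space $\Omega$ such that
\begin{equation}\label{static}
\limsup\D(\eta^\rho)<\infty\ \text{ for every }K,\qquad N(\eta^\rho)\to N_*\ \text{ in probability}.
\end{equation}
By \eqref{young}, $N_*\le R(x,1)\mu$. Hence $N_*=R(x,\theta(x))\mu$ for a random function $\theta$ with values in $[0,1]$. For a function $z$ on the cells, put
\[
[z]_{x,\ell}=\frac1{\mu(B(x,\ell))}\sum_{X\in\X(x,\ell)}m_Xz_X,\qquad\bar r_x=[r\1_\G]_{x,\sigma},\qquad\bar q_x=[q\1_\G]_{x,\sigma}.
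\]
Let $Q_A(x)$ be the integral defining $Q(x,\theta(x))$, restricted to $a\in[1/A,A]$. We exclude the countably many $A$ for which $\nu_x(\{1/A,A\})>0$ on a set of positive measure.

\begin{lm}\label{le}
For $\varphi\in C_c(M)$, we have $\lan\pi(\eta^\rho),\varphi\ran\to\int U(x,\theta)\varphi\,d\mu$ in $L^1(\Omega)$. If {\rm(Y)} holds, then $\bar q\to Q_A$ and $\bar r\to\theta Q_A$ in $L^1(K\times\Omega)$.
\end{lm}
\begin{proof}
Fix $\ell<\ell_0/2$. Put $\theta^\ell_x=\sum m_Yr_Y/\sum m_Yq_Y$, where the sums run over the cells of $\X(x,\ell)$ that are good for $A_0$. A direct computation gives
\begin{equation}\label{fermi}
\eta_X-f(a_X,\theta^\ell_x)=\frac{a_X}{1-\theta^\ell_x+a_X\theta^\ell_x}\cdot\frac{\sum m_Yj_{XY}}{\sum m_Yq_Y}.
\end{equation}
Let $F(a)$ be $1$ or $1/a$, let $\ell'\in\{\sigma,\ell\}$, and put
\[
Z_x=\big[\1_\G F(a)\big(\eta-f(a,\theta_x^\ell)\big)\big]_{x,\ell'}.
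\]
Insert \eqref{fermi} in one factor of $Z_x^2$. This expresses $Z_x^2$ as $\ep^2(\ell\ell')^{-d}\sum j_{XY}G_{XY}$, summed over $X\in\G(x,\ell')$ and $Y\in\G(x,\ell)$. Here $|G_{XY}|\le C$, and an exchange alters $G_{XY}$ by $O(\ep/\sigma^d)=o(1)$. By \eqref{ibp}, the Cauchy--Schwarz inequality and Lemma \ref{move},
\begin{equation}\label{block}
\int_K\E Z_x^2\,\mu(dx)\le C\ep^2\ell^{-d}\sum_{d(X,Y)\le2\ell}I_{XY}^{1/2}+o(1)\le C\ell+o(1),
\end{equation}
where the sum is over good cells with $x(X)\in K_1$.

In the rest of the proof, limits are taken in $L^1(K\times\Omega)$, first as $\rho\searrow0$ and then as $\ell\searrow0$. Take $\ell'=\ell$. Since $A$ is arbitrary, \eqref{bad} and \eqref{block} give
\begin{equation}\label{block2}
[F(a)\eta]_{x,\ell}-[F(a)f(a,\theta^\ell_x)]_{x,\ell}\to0 .
\end{equation}
For fixed $\vartheta$ and a.e. $x$, \eqref{young} and Lebesgue's differentiation theorem show that $[F(a)f(a,\vartheta)]_{x,\ell}$ tends to $\int F(a)f(a,\vartheta)\nu_x(da)$. This convergence is uniform in $\vartheta\in[0,1]$, because the functions are monotone and the limits are continuous. It is bounded by \eqref{count}.

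For $F(a)=1/a$, the first term of \eqref{block2} is $N(\eta^\rho)(B(x,\ell))/\mu(B(x,\ell))$, which tends to $R(x,\theta(x))$. Hence $R(x,\theta^\ell_x)\to R(x,\theta(x))$, and so $\theta^\ell_x\to\theta(x)$ by \eqref{jensen}. The choice $F=1$ now gives $[\eta]_{x,\ell}\to U(x,\theta(x))$, which proves the first assertion.

Next take $\ell'=\sigma$. Since $f(a,\cdot)$ is uniformly Lipschitz for $a\in[1/A,A]$, we may replace $\theta_x^\ell$ by $\theta(x)$ in $Z_x$. Then (Y) yields
\[
[\1_\G F(a)\eta]_{x,\sigma}\to\int_{[1/A,A]}F(a)f(a,\theta(x))\,\nu_x(da).
\]
The second assertion follows, because $q=1+(1/a-1)\eta$ and $1+(1/a-1)f(a,\theta)=1/(1-\theta+a\theta)$.
\end{proof}

\subsection{Identification of the current}
Assume (Y). Call $x\in K$ \emph{rich} if $\sharp\G(x,\sigma)\ge c_1\sigma^d/\ep$. By (Y) and \eqref{nu}, we can fix $c_1>0$ so that the set of points that are not rich has measure $o(1)$. At rich points $\bar q_x\ge c$. Define
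\[
\bar m_x(X)=\frac{m_X\1_{X\in\G(x,\sigma)}}{\mu(B(x,\sigma))},\qquad
\kappa_x(X)=\begin{cases}\ep\sigma^{-d},&X\in\G(x,\sigma),\\ \ep\rho^{-d}e^{-d(x,x(X))/\rho},&X\in\G(x,\sqrt\rho)\setminus\G(x,\sigma),\\0&\text{otherwise}.\end{cases}
\]
Then $\bar m_x\le C\kappa_x$ and $\sum_X\kappa_x(X)\le C$. The following lemma is the key step.

\begin{lm}\label{mark}
For $x,y\in K$, there are functions $\Theta_x\in[0,1]$ and $\gamma^{xy}_{XY}$ of $\eta|_\Lambda$ with the following properties, uniformly in all variables.
\begin{enumerate}
\item[\rm(i)] $\gamma^{xy}_{XY}$ does not depend on $\eta_X$ or $\eta_Y$, and $0\le\gamma^{xy}_{XY}\le C\kappa_x(X)\kappa_y(Y)$.
\item[\rm(ii)] $\Theta_x-\Theta_y=\sum_{X,Y}j_{XY}\gamma^{xy}_{XY}+O(e^{-c/\sqrt\rho})$.
\item[\rm(iii)] If $x$ is rich, then $\Theta_x=\bar r_x/\bar q_x+o(1)$. If also $y$ is rich and $d(x,y)>2\sigma$, then
\[
\gamma^{xy}_{XY}=\frac{\bar m_x(X)\bar m_y(Y)}{\bar q_x\bar q_y}+o(1)\,\kappa_x(X)\kappa_y(Y).
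\]
\end{enumerate}
\end{lm}
\begin{proof}
Fix $\eta$. All probabilities in this proof refer to the following auxiliary randomness. Mark the good cells independently, $X$ with probability
\[
p_X=a_Xq_X/A\in[A^{-2},1].
\]
Divide $\G(x,\sqrt\rho)$ into layers. Layer $0$ is $\G(x,\sigma)$ if $x$ is rich and is empty otherwise. Layer $i\ge1$ consists of the remaining cells with $(i-1)\rho\le d(x,x(X))<i\rho$. List the cells layer by layer, in uniformly random order within each layer. Let $\Theta_x$ be the probability that the list contains a marked cell and that the first marked cell is occupied.

For $x$ and $y$, use the same marks and independent orders. Each list has at least $c\rho^{d/2}/\ep\ge c/\sqrt\rho$ cells. So both lists contain a marked cell except with probability $O(e^{-c/\sqrt\rho})$. For $X\ne Y$ in the respective lists, the first marked cells are $X$ and $Y$ with probability $p_Xp_Yg$. Here $g$ is the probability of the following event: $Y$ does not precede $X$ in the first list, $X$ does not precede $Y$ in the second, and no cell preceding $X$ in the first list or $Y$ in the second is marked. This probability does not involve $p_X$ or $p_Y$. Put $\gamma^{xy}_{XY}=A^{-2}a_Xa_Yg$, and put $\gamma^{xy}_{XY}=0$ for all other pairs. By \eqref{current},
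\[
(\eta_X-\eta_Y)p_Xp_Yg=j_{XY}\gamma^{xy}_{XY},
\]
which proves (ii).

Let $z=(1-A^{-2})^{1/2}$, and let $e_x(X)$ be the mean of $z^k$, where $k$ is the number of predecessors of $X$ in the list of $x$. The size of a union of two sets is at least the mean of their sizes. Hence $g\le e_x(X)e_y(Y)$. If the layer of $X$ has $l$ cells and the earlier layers have $l'$ cells in total, then $e_x(X)\le Cz^{l'}/l$. In layer $0$ we have $l\ge c_1\sigma^d/\ep$. By \eqref{count}, we have $l\ge c\rho^d/\ep$ in layer $1$, and $l'\ge c(i-1)\rho^d/\ep$ in layer $i\ge2$. Since $\sigma^d/\ep\to\infty$, it follows that $e_x(X)\le C\kappa_x(X)$, and that $e_x(X)=o(1)\kappa_x(X)$ if $x$ is rich and $X$ is not in layer $0$. This proves (i). It also proves the formula for $\gamma$ in (iii), unless both cells are in layer $0$.

In that remaining case the two layers are disjoint, so $g=g_x(X)g_y(Y)$, where
\[
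g_x(X)=\int_0^1\prod_{Z\in\G(x,\sigma)\setminus\{X\}}(1-tp_Z)\,dt .
\]
Let $S$ be the sum of the $p_Z$ in this product. The product lies between $(1-t)^S$ and $e^{-tS}$, so $1/(S+1)\le g_x(X)\le1/S$. As $S\to\infty$, we obtain
\[
A^{-1}a_Xg_x(X)=(1+o(1))\,\bar m_x(X)/\bar q_x .
\]
This gives the formula for $\gamma$. It also gives the formula for $\Theta_x$, since $\Theta_x=\sum_{X\in\G(x,\sigma)}\eta_Xp_Xg_x(X)+o(1)$ and $\eta_Xq_X=r_X$.
\end{proof}

A \emph{cylinder function} is a function $G(N)=F(\lan N,\varphi_1\ran,\dots,\lan N,\varphi_l\ran)$ with $F$ smooth and $\varphi_i\in C_c^\infty(K^\circ)$. It is bounded on configurations by (D1). Exchanging $\eta_X$ and $\eta_Y$ alters it by $O(\ep\,d(X,Y))$.

\begin{pr}\label{fick}
Assume {\rm(Y)} and \eqref{static}. Then $\theta\in L^2(\Omega;H^1_{loc}(M))$. For every cylinder function $G$ and $\varphi\in C_c^\infty(K^\circ)$,
\[
\E\big[G(N(\eta^\rho))W_\varphi(\eta^\rho)\big]\longrightarrow-\E\Big[G(N_*)\int Q(x,\theta)^2\,\nabla\theta\cdot\nabla\varphi\,d\mu\Big].
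\]
\end{pr}
\begin{proof}
\emph{Step 1: a bound for currents.} On the quadruples $(x,y,X,Y)$ with $x,y\in K$, consider the measure
\[
d\mathfrak m=\rho^{-d}\1_{d(x,y)<\rho}\,\kappa_x(X)\kappa_y(Y)\,\mu(dx)\mu(dy).
\]
Its mass is bounded. Since $\int\kappa_x(X)e^{d(x,x(X))/(2\rho)}\mu(dx)\le C\ep$, the triangle inequality bounds its $(X,Y)$-marginal by $C\ep^2\rho^{-d}e^{-d(X,Y)/(2\rho)}$. Hence $\int d(X,Y)\,d\mathfrak m\le C\rho$, and $\int I_{XY}\,d\mathfrak m\le C\rho^2$ by Lemma \ref{move}. Let $\Psi=\Psi^{xy}_{XY}$ be functions of $\eta|_\Lambda$ that change by $O(\ep\,d(X,Y))$ when $\eta_X$ and $\eta_Y$ are exchanged. Then \eqref{ibp} gives
\begin{equation}\label{key}
\Big|\rho^{-1}\int\E[j_{XY}\Psi]\,d\mathfrak m\Big|\le C\|\Psi\|+O(\ep),\qquad\|\Psi\|^2:=\int\E[\Psi^2]\,d\mathfrak m .
\end{equation}

\emph{Step 2: the gradient.} Consider finite sums $\psi(x,N)=\sum_i\psi_i(x)G_i(N)$, with $\psi_i\in C_c^\infty(K^\circ)$ and cylinder functions $G_i$. The functions $\psi_*=\psi(\cdot,N_*)$ are dense in the space $\mathcal K$ of elements of $L^2(K^\circ\times\Omega)$ that are measurable with respect to $x$ and $N_*|_{K^\circ}$. The constants $C$ below do not depend on $\psi$. Put
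\begin{gather*}
k(x,y)=\frac{(\varphi(y)-\varphi(x))\1_{d(x,y)<\rho}}{2\delta\omega_d\rho^d\sqrt{w(x)w(y)}}=O(\rho^{-d-1}),\\
S_\psi=\iint k(x,y)\,\psi(x,N)\,(\Theta_x-\Theta_y)\,\mu(dx)\mu(dy).
\end{gather*}
Since $k$ is antisymmetric, the coefficient of $\Theta_x$ in $S_\psi$ is $\int k(x,y)(\psi(x)+\psi(y))\mu(dy)$. By Taylor's formula in normal coordinates, this equals $\mathrm{div}_\mu(\psi\nabla\varphi)(x)+O(\rho)$. Lemmas \ref{le} and \ref{mark}(iii) show that $\Theta\to\theta$ in $L^1(K\times\Omega)$. Therefore
\begin{equation}\label{grad}
\E S_\psi\longrightarrow\E\int\theta\,\mathrm{div}_\mu(\psi_*\nabla\varphi)\,d\mu .
\end{equation}
On the other hand, Lemma \ref{mark}(ii) gives
\[
S_\psi=\rho^{-1}\int j_{XY}\Psi_1\,d\mathfrak m+o(1),\qquad\Psi_1=\rho^{d+1}k(x,y)\,\psi(x,N)\frac{\gamma^{xy}_{XY}}{\kappa_x(X)\kappa_y(Y)} .
\]
By Lemma \ref{mark}(i) and \eqref{key}, the limit in \eqref{grad} is at most $C\|\psi_*\|_{\mathcal K}$ in absolute value. Riesz's theorem shows that the distribution $\nabla\theta\cdot\nabla\varphi$ belongs to $\mathcal K$. Taking for $\varphi$ cut-off coordinate functions proves the first assertion. The limit in \eqref{grad} is thus $-\E\int\psi_*\nabla\theta\cdot\nabla\varphi\,d\mu$.

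\emph{Step 3: smoothing the current.} Let $W^A$ be the part of $W_\varphi$ in which both cells are good. By \eqref{ibp}, \eqref{degree} and \eqref{bad},
\begin{equation}\label{trunc}
\limsup|\E[G\,(W_\varphi-W^A)]|\le C(\log A)^{-1/2},
\end{equation}
with $C$ independent of $A$. Put
\[
\widetilde W=\sum_{X,Y}j_{XY}\iint k(x,y)\,\bar m_x(X)\bar m_y(Y)\,\mu(dx)\mu(dy).
\]
The coefficients of $j_{XY}$ in $W^A$ and $\widetilde W$ are $O(\ep^2\rho^{-d-1})$, and they vanish if $d(X,Y)>2\rho$. For good cells with $|d(X,Y)-\rho|>2\sigma$, both are equal to $m_Xm_Y\big(k(x(X),x(Y))+o(\rho^{-d-1})\big)$. There are only $o(\rho^d/\ep^2)$ other good pairs, because a shell of radius $\rho$ and width $O(\sigma)$ has volume $o(\rho^d)$. The squared differences of the coefficients therefore sum to $o(\ep^2\rho^{-d-2})$. By \eqref{ibp} and Lemma \ref{move} with $\ell=2\rho$, we get $\E[G\,(W^A-\widetilde W)]\to0$.

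\emph{Step 4: comparison.} We have $G\widetilde W=\rho^{-1}\int j_{XY}\Psi_2\,d\mathfrak m$ with
\[
\Psi_2=\rho^{d+1}k(x,y)\,G(N)\frac{\bar m_x(X)\bar m_y(Y)}{\kappa_x(X)\kappa_y(Y)} .
\]
Both $\Psi_1$ and $\Psi_2$ are bounded. The set where $d(x,y)\le2\sigma$, or where $x$ or $y$ is not rich, has $\mathfrak m$-measure $o(1)$. Outside this set, Lemma \ref{mark}(iii) gives
\[
|\Psi_1-\Psi_2|\le C|\psi(x,N)-G(N)\bar q_x\bar q_y|+o(1).
\]
By Lemma \ref{le} and the $L^1$-continuity of translations, both $\bar q_x$ and $\bar q_y$ may be replaced by $Q_A(x)$ in the resulting integral. Hence $\limsup\|\Psi_1-\Psi_2\|\le C\|\psi_*-G(N_*)Q_A^2\|_{\mathcal K}$, and \eqref{key} yields
\[
\limsup\Big|\E[GW^A]+\E\int\psi_*\nabla\theta\cdot\nabla\varphi\,d\mu\Big|\le C\|\psi_*-G(N_*)Q_A^2\|_{\mathcal K}.
\]
Let $\psi_*\to G(N_*)Q_A^2$ in $\mathcal K$. Finally let $A\to\infty$, using \eqref{trunc} and $Q_A\nearrow Q(x,\theta)$.
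\end{proof}

\subsection{Tightness and characterization of limit points}
\begin{lm}\label{tight}
The laws of $N^\rho$ are relatively compact. Each limit point $\mathbb Q$ is concentrated on continuous paths $N_t=R(x,\theta(t,x))\mu$.
\end{lm}
\begin{proof}
Compact containment follows from (D1). Fix $\varphi\in C_c^\infty(K^\circ)$. Restart the process at a bounded stopping time, and condition on its restriction to $\Lambda$ at that time. The result is again an exclusion process, for which $\lan N^\rho_0,\varphi\ran$ is deterministic. Apply \eqref{dynkin} with $F(z)=(z-\lan N^\rho_0,\varphi\ran)^2$. By \eqref{ibp}, \eqref{degree} and Lemma \ref{entropy}, for $t\le1$,
\[
\E\lan N^\rho_t-N^\rho_0,\varphi\ran^2\le C\int_0^t\big(1+\D(\xi^\rho(s))^{1/2}\big)ds\le C\sqrt t .
\]
The criteria of Aldous \cite[Proposition 4.1.6]{KL99} and Jakubowski \cite[Theorem 3.1]{Jak86} give relative compactness. The limit paths are continuous because the jumps are $O(\ep)$. They are bounded by $R(x,1)\mu$ by \eqref{young}.
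\end{proof}

We shall use the following observation several times. Suppose that $N^\rho$ converges in law, and let $\eta^\rho$ be the configuration at an independent time, uniformly distributed on a fixed interval. Lemma \ref{entropy} and convexity bound $\D(\eta^\rho)$. Since $N(\eta)$ determines $\eta$, Skorokhod's representation theorem puts us in the setting \eqref{static}.

\begin{lm}\label{char}
If {\rm(Y)} holds, then $\mathbb Q$ is concentrated on weak solutions to \eqref{pde}.
\end{lm}
\begin{proof}
By the observation and Proposition \ref{fick}, $\nabla\theta$ is square integrable with respect to $\mathbb Q\otimes dt\otimes\mu|_K$ for every $K$. Fix $\varphi\in C_c^\infty(K^\circ)$, and put
\[
z_t=\lan N_t,\varphi\ran,\qquad\Xi_t=-\int Q(x,\theta(t))^2\nabla\theta(t)\cdot\nabla\varphi\,d\mu-\lan N_t,V\varphi\ran .
\]
Let $s<t$, and let $\Upsilon$ be a continuous function of $N^\rho$ at finitely many times in $[0,s]$, with values in $[1,2]$. Under the probability with density proportional to $\Upsilon$, the process $\xi^\rho(s+\cdot)$ is an exclusion process. Apply the observation to it on $[0,t-s]$. Then \eqref{dynkin} and Proposition \ref{fick} give, for smooth $F$,
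\[
\E^{\mathbb Q}\Big[\Upsilon\Big(F(z_t)-F(z_s)-\int_s^tF'(z_\tau)\Xi_\tau\,d\tau\Big)\Big]=0 .
\]
With $F(z)=z$, this shows that $z_t-z_0-\int_0^t\Xi_\tau d\tau$ is a continuous martingale. With $F(z)=z^2$ and It\^o's formula, it shows that the quadratic variation has mean zero. So the martingale vanishes. It remains to let $\varphi$ run through a countable dense set.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{nonlin}]
The first assertion is Lemmas \ref{tight} and \ref{char}. Under the additional assumptions, Theorem \ref{uniq} shows that $N^\rho$ converges to a deterministic continuous path, and hence uniformly in time. The assertion on $\pi^\rho$ follows from Lemma \ref{le}, applied at a uniform random time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along a subsequence satisfying \eqref{young}, the integral in (E) converges to the integral of $\min\{1,|a/a'-1|\}$ against $\nu_x(da)\nu_y(da')\mu(dx)\mu(dy)$. So (E) holds if and only if, along every such subsequence, $\nu_x$ is a Dirac mass independent of $x$. Recall also that if $\nu_x$ is a Dirac mass for a.e. $x$, then $\mu(X(\cdot))/\ep$ converges locally in measure, and so (Y) holds.

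Bounded weak solutions to \eqref{heat}, such as $P_t^Vu_0$, are smooth for $t>0$ by \cite[Lemma 4.2]{IKT26}. They belong to $L^2(0,T;H^1_{loc})$ by Caccioppoli's inequality.

(i) It suffices to consider a subsequence with $\nu_x=\delta_{a_*}$. Replacing $\ep$ by $a_*\ep$, we may take $a_*=1$. Then $Q=1$, $R=\theta$, and \eqref{pde} is \eqref{heat}. Convergence in measure and (D3) give $\sum_{x(X)\in K}|m_X-\ep|\to0$. Hence $\lan\pi(\eta)-N(\eta),\varphi\ran\to0$ uniformly in $\eta$, and Theorem \ref{nonlin} applies. If there are at most $C/\ep$ particles, then $u_0\in L^1(\mu)$, so $P^V_tu_0$ is the solution of bounded mass.

(ii) Assume (HL), and take a subsequence satisfying \eqref{young}. Let $u_0:M\to[1/4,3/4]$ be smooth. Start from the product measure with $\E\eta_X=u_0(x(X))$. Then $\pi_0^\rho\to u_0\mu$ and $N_0^\rho\to u_0R(x,1)\mu$ in probability. The function $u=P_t^Vu_0$ is smooth on $[0,T]\times M$, and $0<u<1$. By (HL) and Lemmas \ref{tight} and \ref{le}, every limit point satisfies
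\begin{equation}\label{match}
U(x,\theta(t,x))=u(t,x)\quad\text{for a.e. }(t,x).
\end{equation}

First take $u_0=1/2$, and define $\theta_0(x)\in(0,1)$ by $U(x,\theta_0(x))=1/2$. Let $t\searrow0$ in \eqref{match}. Since $N_t$ is continuous, we obtain $R(x,\theta_0)=R(x,1)/2$, that is,
\[
\int a^{-1}f(a,\theta_0)\,\nu_x(da)=\int a^{-1}\nu_x(da)\int f(a,\theta_0)\,\nu_x(da).
\]
The function $a^{-1}$ is strictly decreasing and $f(\cdot,\theta_0)$ is strictly increasing. Their covariance therefore vanishes only for a Dirac mass. Thus $\nu_x=\delta_{1/b(x)}$, where $b$ and $1/b$ are locally bounded by \eqref{nu}.

Now (Y) holds, and Lemma \ref{char} applies for every $u_0$ as above. By \eqref{match}, we have $b=\theta(1-u)/((1-\theta)u)$, and $\theta$ is locally bounded away from $1$. Hence $b\in H^1_{loc}$, and $u$ solves \eqref{burgers} weakly. Test \eqref{burgers} with $\varphi$ and \eqref{heat} with $b\varphi$, subtract, and differentiate at $t=0$. This gives
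\[
\int u_0(1-u_0)\nabla b\cdot\nabla\varphi\,d\mu=\int\varphi\,\nabla u_0\cdot\nabla b\,d\mu,\qquad\varphi\in C_c^\infty(M).
\]
Taking $u_0$ constant shows that $\Delta_\mu b=0$. The identity then reduces to $2(1-u_0)\nabla u_0\cdot\nabla b=0$. As $u_0$ is arbitrary and $M$ is connected, $b$ is constant. This proves (E).

If $V=0$, the fully occupied configuration is stationary. Then (HL) gives $P^0_t1=1$, which is stochastic completeness.

(iii) After division by a constant, a bounded weak solution is a weak solution to \eqref{pde} with $\nu_x=\delta_1$. So (S) implies uniqueness by Theorem \ref{uniq}(a). Suppose that (S) fails; then $M$ is not compact. Take a smooth exhaustion $(D_i)$, and solve
\begin{equation}\label{hi}
\Delta_\mu h_i=(1+V)h_i\ \text{ in }D_i,\qquad h_i=1\ \text{ on }\partial D_i .
\end{equation}
By the maximum principle, the $h_i$ decrease to a solution $h$ on $M$ with $0\le h\le1$, which dominates every solution bounded by one in absolute value. Hence $h\ne0$, and $e^th$ and $P^V_th$ are distinct bounded weak solutions on $[0,T]$.
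\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Any two cells in $B(o,r)$ are joined by a path of $O(1/\rho)$ adjacent cells in $B(o,r+1)$. Their volume ratio is therefore $1+o(1)$ uniformly. So (D) and (E) hold, and Theorem \ref{main}(i) applies.

For the optimality of the first bound, cut $\R^d$ into cubes of side $\rho/l$, with $l$ a large fixed real number. This gives a symmetric finite-range exclusion process on $\mathbb Z^d$. Its hydrodynamic equation is $\partial_tu=D_l\Delta u$ (see \cite[Chapter 8]{Sep08}), where $D_l$ is $(d+2)/(dl^2)$ times the mean of $|z|^2$ over $\{z\in\mathbb Z^d;\,|z|<l\}$. This mean is piecewise constant in $l$, so $D_l\ne1$ for all but countably many $l$.

For the second bound, take the images of the cubes of side $\rho^4$ under the map that replaces $x_1$ by $x_1+\frac12\sin x_1$. Adjacent cells have volume ratio $1+O(\rho)$. Conditions (M) and (D) hold, but (E) does not. So (HL) fails by Theorem \ref{main}(ii).
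\end{proof}

\section{Uniqueness of weak solutions to \eqref{pde}}
We first prove a local inequality, using the chain rule of Alt and Luckhaus \cite{AL83} and Otto's doubling of the time variable \cite{Ott96}. We then remove the localization.

Let $M_0$ be the compact set in case (b), and let $M_0=\emptyset$ in cases (a) and (c). Let $Q_\infty(\theta)$ be the common value of $Q(x,\theta)$ outside $M_0$, with $Q_\infty=1$ if $M_0=M$. We use the variable $v=\int_0^\theta Q_\infty(\vartheta)^2d\vartheta$, which is a bi-Lipschitz function of $\theta$. Then \eqref{pde} reads
\[
\partial_tn=\mathrm{div}_\mu(\lambda(x,v)\nabla v)-Vn,\qquad n=\beta(x,v),
\]
where $\lambda=Q^2/Q_\infty^2$, and $\beta$ is bounded, and continuous and increasing in $v$. We have $\lambda=1$ outside $M_0$, and $c_0\le\lambda\le C$ for some $c_0\in(0,1]$. The function $\lambda$ is uniformly Lipschitz in $v$; in case (b) this follows from $|\partial_\theta Q|\le\int(a+a^{-2})\nu_x(da)$. By \eqref{jensen}, $\partial_v\beta\ge c_0$.

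Let $n=\beta(x,v)$ and $\tilde n=\beta(x,\tilde v)$ be weak solutions with the same initial value. Put
\[
Z=\int_0^Te^{-t}|v-\tilde v|\,dt\in L^\infty(M)\cap H^1_{loc}(M).
\]

\subsection{A Kato type inequality}
\begin{lm}\label{kato}
There is $g\in L^2(\mu)$, vanishing outside $M_0$, such that for all $0\le\varphi\in C_c^\infty(M)$,
\begin{equation}\label{katoineq}
c_0\int(1+V)Z\varphi\,d\mu\le\int Z\Delta_\mu\varphi\,d\mu+\int g|\nabla\varphi|\,d\mu .
\end{equation}
\end{lm}
\begin{proof}
Let $H$ be Lipschitz and non-decreasing, with $H(0)=0$. Let $k\in H^1_{loc}(M)$ take values in the range of the variable $v$. The function
\[
E_k(x,z)=\int_{\beta(x,k(x))}^zH\big(\beta^{-1}(x,z')-k(x)\big)\,dz'
\]
is convex in $z$. Setting $n(t)=n_0$ for $t<0$, we thus have
\[
E_k(n(t))-E_k(n(t-h))\le H(v(t)-k)\,(n(t)-n(t-h)).
\]
Multiply by $\zeta(t)/h$, where $0\le\zeta\in C_c^\infty([0,T)\times M)$, and integrate. On the right, use the equation with the test function $H(v(t)-k)\zeta(t)$, which is admissible for a.e. $t$ by density. Letting $h\searrow0$, we obtain
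\begin{multline}\label{chain}
\iint\Big\{-E_k(n)\partial_t\zeta+\lambda(x,v)\nabla v\cdot\nabla\big(H(v-k)\zeta\big)+VnH(v-k)\zeta\Big\}\,d\mu\,dt\\
\le\int E_k(n_0)\zeta(0)\,d\mu .
\end{multline}
Take $H(z)=z$ and $k=0$. Then \eqref{chain} gives $\int E_0(n(t))\varphi\,d\mu\le\int E_0(n_0)\varphi\,d\mu+o(1)$ as $t\searrow0$ outside a null set. Since $n(t)\to n_0$ weakly and $E_0$ is strictly convex, $n(t)\to n_0$ in $L^1_{loc}$ along these times. The same holds for $\tilde n$.

Now take $H(z)=\max\{-1,\min\{1,z/\tau\}\}$ and $0\le\zeta(t,s,x)\in C_c^\infty((0,T)^2\times M)$. Apply \eqref{chain} to $n$ in the variable $t$ with $k=\tilde v(s)$, and to $\tilde n$ in the variable $s$ with $k=v(t)$. Integrate over the remaining time variable and add. The term containing $H'$ is
\[
\zeta H'(v-\tilde v)\big(\lambda(x,v)\nabla v-\lambda(x,\tilde v)\nabla\tilde v\big)\cdot\nabla(v-\tilde v).
\]
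It is at least $-C\zeta\1_{\{0<|v-\tilde v|<\tau\}}|\nabla\tilde v||\nabla(v-\tilde v)|$, whose integral tends to zero as $\tau\searrow0$. Also $E_k(z)\to|z-\beta(x,k)|$ boundedly. Since $\lambda=1$ outside $M_0$, we get
\begin{multline*}
\iiint|n(t)-\tilde n(s)|\,(V-\partial_t-\partial_s)\zeta\\
\le\iiint\Big\{|v(t)-\tilde v(s)|\,\Delta_\mu\zeta+C\1_{M_0}\big(|\nabla v(t)|+|\nabla\tilde v(s)|\big)|\nabla\zeta|\Big\}.
\end{multline*}
Let $\zeta$ be the product of $\varphi(x)$, a function $\gamma(t)$ and an approximate identity in $t-s$. After passing to the diagonal, let $\gamma$ approach $e^{-t}\1_{(0,T)}$. The term at $t=0$ vanishes by the $L^1_{loc}$-convergence proved above, and the term at $t=T$ is non-negative on the left. As $|n-\tilde n|\ge c_0|v-\tilde v|$, we obtain \eqref{katoineq} with $g=C\1_{M_0}\int_0^T(|\nabla v|+|\nabla\tilde v|)\,dt$.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}
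We must show that $Z=0$. If $M$ is compact, take $\varphi=1$ in \eqref{katoineq}.

In case (c), we have $g=0$ and $Z\in L^1\cap L^\infty\subset L^2$. By approximation we may take $\varphi=\chi^2Z$, with $\chi$ Lipschitz and compactly supported. This gives $c_0\int Z^2\chi^2d\mu\le\int Z^2|\nabla\chi|^2d\mu$. Since $M$ is complete, we can let $\chi\nearrow1$ with $\|\nabla\chi\|_\infty\to0$. Hence $Z=0$.

Finally, let $M$ be non-compact and assume (S). Put $\mathcal A=c_0(1+V)-\Delta_\mu$, and take a smooth exhaustion by connected domains $D_i$. Let $\mathcal Ak_i=0$ in $D_i$ with $k_i=1$ on $\partial D_i$. Then $k_i^{1/c_0}$ is a subsolution of \eqref{hi}, so $k_i^{1/c_0}\le h_i$. By (S), we have $h_i\searrow0$, and hence $k_i\to0$.

Take cut-off functions $\chi_l\nearrow1$ in $C_c^\infty(M)$, all equal to one on a fixed neighborhood of $M_0$, and put $\psi_l=c_0(1+V)\chi_l$. Let $\zeta=\zeta_{i,l}>0$ solve $\mathcal A\zeta=\psi_l$ in $D_i$ with zero boundary values. Apply \eqref{katoineq} to $\varphi=F(\zeta)$, where $F$ is smooth and convex, vanishes near $0$, and satisfies $0\le F'\le1$. Since $\int F''(\zeta)|\nabla\zeta|^2d\mu=-\int F'(\zeta)\Delta_\mu\zeta\,d\mu$, we have
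\[
\int Z\Delta_\mu\varphi\,d\mu\le\int(Z-\|Z\|_\infty)F'(\zeta)\Delta_\mu\zeta\,d\mu .
\]
Green's formula and $\mathcal A(1-k_i)=c_0(1+V)$ give $-\int_{D_i}\Delta_\mu\zeta\,d\mu=\int_{D_i}\psi_lk_i\,d\mu$. Letting $F'\nearrow1$ on $(0,\infty)$, we arrive at
\begin{equation}\label{last}
\int_{D_i}Z\psi_l\,d\mu\le\|Z\|_\infty\int_{D_i}\psi_lk_i\,d\mu+\int_{M_0}g|\nabla\zeta_{i,l}|\,d\mu .
\end{equation}
Let $i\to\infty$ and then $l\to\infty$. The first term on the right vanishes. The functions $\zeta_{i,l}$ increase in both indices, and $\sup_l\zeta_{i,l}=1-k_i$, so they tend to $1$. Near $M_0$ we have $\mathcal A(1-\zeta_{i,l})=0$. By interior elliptic estimates, $\nabla\zeta_{i,l}\to0$ uniformly on $M_0$. Thus \eqref{last} gives $Z=0$. Hence $n(t)=\tilde n(t)$ for a.e. $t$, and then for all $t$ by weak continuity. \qed

\end{document}
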